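\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\begin{document}

\title{A sharp Morse--Hedlund theorem for Presburger definable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Durand and Rigo proved that a subset of $\ZZ^d$ is definable in Presburger arithmetic if and only if it has $O(n^{d-1})$ recurrent blocks of size $n$ and all its sections are definable. We replace their bound by $n^d$ for a single $n$, which is optimal. We then remove the hypothesis on the sections. If each recurrent block is weighted by the growth of its set of occurrences, a set is definable if and only if its weighted complexity is less than $n+1$ for some $n$, and if and only if this complexity is bounded. We also describe, in every dimension $d\ge2$, the sets with at most $n^2$ recurrent blocks of some size $n$. Finally, we settle a question of Durand and Rigo on local periodicity: the answer is positive for $d=3$ and negative for $d\ge4$.
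\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and $M\subseteq\ZZ^d$. A \emph{block of size $n$} is the pattern that $M$ displays in a translate of $[0,n-1]^d$. It is \emph{recurrent} if it occurs infinitely often. We write $p_M(n)$ for the number of blocks of size $n$ and $R_M(n)$ for the number of recurrent ones. In dimension one, such counts detect periodicity exactly.

\begin{theo}[Morse--Hedlund \cite{MH}]
For a one-sided infinite word over a finite alphabet, with $p(n)$ factors of length $n$, the following are equivalent: the word is ultimately periodic; $p(n)<n+1$ for some $n$; $p$ is bounded.
\end{theo}

In higher dimensions, the role of the ultimately periodic sets is played by the sets \emph{definable} by a first order formula of $\langle\ZZ;<,+\rangle$. A \emph{section} of $M$ is a subset of $\ZZ^{d-1}$ obtained by fixing one coordinate.

\begin{theo}[Durand--Rigo \cite{DR}]\label{th:DR}
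A set $M\subseteq\ZZ^d$ is definable if and only if $R_M(n)=O(n^{d-1})$ and all its sections are definable.
\end{theo}

Unlike the Morse--Hedlund theorem, this criterion requires an estimate at all scales, has no exact threshold, and assumes definability in dimension $d-1$. Our first result deals with the first two points. For a finite nonempty window $D\subset\ZZ^d$, let $R_M(D)$ be the number of recurrent patterns of shape $D$.

\begin{theo}\label{th:sharp}
A set $M\subseteq\ZZ^d$ is definable if and only if $R_M(D)\le\#D$ for some window $D$ and all its sections are definable. One may restrict $D$ to be a cube, in which case the condition reads $R_M(n)\le n^d$ for some $n$.
\end{theo}

There is a non-definable set with finite sections such that $R_M(D)=\#D+1$ for every $D$, so the bound is optimal.

The hypothesis on the sections cannot simply be deleted, because for $d\ge2$ the functions $p_M$ and $R_M$ do not determine whether $M$ is definable (Example~\ref{ex:sturm}). It is enough, however, to record how often each block recurs. The \emph{order} of a nonempty set $E\subseteq\ZZ^d$ is the least integer $j\ge0$ such that $\#(E\cap[-N,N]^d)=O(N^j)$. The order $\ord B$ of a block is the order of its set of positions. Let $R^k_M(n)$ be the number of blocks of size $n$ and order at least $k$, so that $R^1_M=R_M$. Put
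$$\Phi_M(n)=\sum_{B\text{ recurrent of size }n}n^{\ord B-d}.$$
For $d=1$ this is just $R_M(n)$. Here is our main result.

\begin{theo}\label{th:main}
For every $d\ge1$ and $M\subseteq\ZZ^d$, the following are equivalent:
\begin{enumerate}
\item $M$ is definable;
\item $\Phi_M(n)<n+1$ for some $n$;
\item $\Phi_M$ is bounded;
\item for each $k\in\{1,\dots,d\}$ there is an $n$ such that $R^k_M(n)\le n^{d-k+1}$;
\item $R_M^k(n)=O(n^{d-k})$ for each $k\in\{1,\dots,d\}$.
\end{enumerate}
\end{theo}

The threshold in (2) and each of the $d$ thresholds in (4) are optimal. The proof combines the annihilating polynomials of Kari and Szabados \cite{KS} with a form of Muchnik's induction on borders \cite{Mu}.

We next ask what $R_M$ alone says about $M$. A \emph{period} of $M$ is a vector $v\ne0$ with $M+v=M$, and $M$ is \emph{periodic} if it has one. We write $\triangle$ for symmetric difference.

\begin{theo}\label{th:quad}
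Let $M\subseteq\ZZ^d$.
\begin{enumerate}
\item If $d=2$ and $R_M(D)\le\#D$ for some rectangle $D$, then $M=P\triangle Q$ with $P$ periodic and $Q$ definable.
\item If $d\ge3$ and $R_M(n)\le n^2$ for some $n$, then $M=P\triangle Q$, where $P$ has $d-1$ linearly independent periods and $Q$ is finite. If moreover $p_M(n)\le n^2$, then $Q$ is empty.
\end{enumerate}
\end{theo}

Both bounds are optimal. This theorem, and no other result of the paper, uses the statement known as Nivat's conjecture. We include a complete proof of that statement from a theorem of Szabados \cite{Sz}, but its key step is not ours; see Section~\ref{sub:nivat}.

Finally, Durand and Rigo showed that for $d=2$ the bound $R_M(n)=O(n^{d-1})$ alone implies local periodicity (Definition~\ref{def:lp}). They left the case $d\ge3$ open \cite[Section~5.2]{DR}.

\begin{theo}\label{th:lp}
Every $M\subseteq\ZZ^3$ with $R_M(n)=O(n^2)$ is locally periodic. For every $d\ge4$, some $M\subseteq\ZZ^d$ with $p_M(n)=O(n^{d-1})$ is not locally periodic.
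\end{theo}

Section~\ref{sec:frame} fixes the notation, and Section~\ref{sec:ex} shows that the bounds are optimal. Theorems~\ref{th:sharp} and~\ref{th:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:conv}, Theorem~\ref{th:quad} in Section~\ref{sec:quad}, and Theorem~\ref{th:lp} in Section~\ref{sec:lp}. Section~\ref{sec:rel} discusses related works.

\section{Setting up the framework}\label{sec:frame}

We use the sup norm $\|\cdot\|$ and the standard basis $e_1,\dots,e_d$. Intervals are intervals of integers unless stated otherwise. A \emph{configuration} is a bounded function $c:\ZZ^d\to\ZZ$, and sets are identified with their indicator functions. The notions of the introduction apply to configurations, a configuration being definable when its level sets are. Our proofs of Theorems~\ref{th:sharp} and~\ref{th:main} hold in this generality, hence for words over any finite alphabet.

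The \emph{$D$-pattern} of $c$ at $x$ is the map $u\mapsto c(x+u)$ on $D$, and $p_c(D)$ is the number of $D$-patterns. We give the empty set order $-1$. Order is invariant under translation, and the order of a finite union is the largest of the orders. Consequently:
\begin{itemize}
\item for each window, some pattern has order $d$;
\item for each window, all but finitely many positions carry a recurrent pattern;
\item the number of $D$-patterns of order at least $k$ does not decrease when $D$ is enlarged.
\end{itemize}

By quantifier elimination \cite{En}, for a definable $c$ there are an integer $J\ge1$ and affine forms $\ell_1,\dots,\ell_t$ with integer coefficients such that
\begin{equation}\label{eq:qe}
c(x)\text{ depends only on $x\bmod J$ and on which $\ell_i(x)$ are nonnegative.}
\end{equation}

A Laurent polynomial $f=\sum_u a_uX^u$ in $X_1,\dots,X_d$ acts by
$$(fc)(x)=\sum_u a_uc(x+u).$$
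We say that $f$ is \emph{supported in} $D$ if its exponents lie in $D$, and we put $\Delta_v=X^v-1$. The definable configurations form a module over $\ZZ[X^{\pm1}]$. For $j\ge-1$, consider the ideal
$$I_j(c)=\{f\in\ZZ[X^{\pm1}]\mid\text{the support of $fc$ has order at most }j\}.$$
Thus $f\in I_{-1}(c)$ means that $fc=0$, and $f\in I_0(c)$ means that $fc$ has finite support.

\begin{lemma}\label{lem:elem}
Let $c$ be a configuration, $v\neq0$, and $\phi\ne0$ a Laurent polynomial in one variable over $\ZZ$.
\begin{enumerate}
\item If $j\in\{-1,0\}$ and $\Delta_v^2\in I_j(c)$, then $\Delta_v\in I_j(c)$.
\item If $\phi(X^v)c=0$, then a multiple of $v$ is a period of $c$.
\item If $\phi(X^v)^sc=0$ for some $s\ge1$, then $\phi(X^v)c=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\Delta_vc$ is constant on a half-line in direction $\pm v$, the constant is zero because $c$ is bounded. The support of $\Delta_v^2c$ meets finitely many lines $x+\ZZ v$, each in a finite set, and it meets none if $j=-1$. The claim follows.

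(2) On each line $x+\ZZ v$, a fixed number of consecutive values determines all the others. By the pigeonhole principle, each line is periodic with a bounded period.

(3) By (2), $T^q-1$ annihilates $c$ for some $q\ge1$, where $T=X^v$. So does $\gcd(\phi^s,T^q-1)$, and this divides $\phi$ because $T^q-1$ is squarefree.
\end{proof}

\begin{defi}[\cite{DR}]\label{def:lp}
We say that $c$ is \emph{$v$-periodic inside} $E$ if $c(y)=c(y+v)$ whenever $y,y+v\in E$. Let $\B(x,K)=\{y\mid\|y-x\|<K\}$. We call $c$ \emph{locally periodic} if there are a finite set $V\subset\ZZ^d\setminus\{0\}$ and an integer $K>\sum_{v\in V}\|v\|$ such that, for all but finitely many $x$, $c$ is $v$-periodic inside $\B(x,K)$ for some $v\in V$.
\end{defi}

\section{Running examples}\label{sec:ex}

\begin{exam}[Sturmian layers]\label{ex:sturm}
Let $d\ge2$. Let $H$ be the half-space $x_1\ge0$. Let $S$ be given by $S(x)=s(x_1)$, where $s$ is a uniformly recurrent two-sided Sturmian word. Both sets satisfy $p(n)=R(n)=n+1$, but only $H$ is definable. The weights tell them apart: $\Phi_H(n)=2+(n-1)/n$, while $\Phi_S(n)=n+1$.
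\end{exam}

\begin{exam}[Sparse subspaces]\label{ex:sparse}
Let $1\le k\le d$ and $r=d-k+1$, and put
$$M_k=\ZZ^{k-1}\times\{(2^i,\dots,2^i)\in\ZZ^r\mid i\ge0\}.$$
This set is not definable, since it projects onto the powers of two. Its blocks of size $n$ are of three kinds. The zero block has order $d$. There are $n^r$ blocks meeting exactly one of the parallel subspaces. Each of them occurs $\Theta(N^{k-1}\log N)$ times in $[-N,N]^d$, so it has order $k$. The other blocks have order $k-1$, and there are $O(n^r)$ of them. Hence
$$R^k_{M_k}(n)=n^{d-k+1}+1\ \text{ for all }n,\qquad R^j_{M_k}(n)=O(n^{d-j})\ \text{ for }j\ne k.$$
So no inequality in Theorem~\ref{th:main}(4) can be weakened or omitted. Moreover, $M_1$ has finite sections, $\Phi_{M_1}(n)=n+1$, and $R_{M_1}(D)=\#D+1$ for every $D$.
\end{exam}

\begin{exam}[Optimality of Theorem~\ref{th:quad}]
Let $d=2$, and suppose that $M_1=P\triangle Q$ with $Q$ definable and $P$ of period $w$. Then $M_1\triangle(M_1+w)$ is definable and infinite, so it contains an infinite arithmetic progression. This is impossible, since it has $O(\log N)$ points in $[-N,N]^2$.

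For $d\ge3$, the set $L=\ZZ^{d-2}\times\{(0,0)\}$ has $p_L(n)=R_L(n)=n^2+1$, and $L\triangle(L+v)$ is infinite for every $v\notin L$.
\end{exam}

\section{Complexity of definable sets}\label{sec:upper}

The case $k=1$ of the following bound is in \cite{DR}.

\begin{prop}\label{prop:upper}
If $c$ is definable, then $R^k_c(n)=O(n^{d-k})$ for $1\le k\le d$.
\end{prop}

\begin{proof}
Take $J,\ell_1,\dots,\ell_t$ as in \eqref{eq:qe}. Choose $A$ such that $|\ell_i(x+u)-\ell_i(x)|\le A\|u\|$ for all $i,x,u$. Fix $n$. Let $F(x)=\{i\mid|\ell_i(x)|\le An\}$, and let $\rho(x)$ be the rank of the linear parts of the $\ell_i$ with $i\in F(x)$.

The set $\{x\mid\rho(x)>d-k\}$ is covered by finitely many affine subspaces of dimension $k-1$, so its order is less than $k$. Hence every block of order at least $k$ occurs at some $x$ with $\rho(x)\le d-k$.

For $i\notin F(x)$, the sign of $\ell_i$ is constant on $x+[0,n-1]^d$. So the block at $x$ is determined by $x\bmod J$, the set $F(x)$, the signs of $\ell_i(x)$ for $i\notin F(x)$, and the values $\ell_i(x)$ for $i\in F(x)$. These values are determined by $\rho(x)$ of them, each lying in $[-An,An]$. This leaves $O(n^{d-k})$ possibilities.
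\end{proof}

\section{Proof of the converse}\label{sec:conv}

\subsection{From complexity to differences}
For $j=-1$, the next two lemmas are due to Kari and Szabados \cite{KS}. We check that their arguments tolerate an exceptional set.

\begin{lemma}\label{lem:lin}
Let $j\geq-1$. Suppose that at most $\#D$ of the $D$-patterns of $c$ have order greater than $j$. Then there is a nonzero $f\in\ZZ[X^{\pm1}]$, supported in $D$, such that $\Delta_vf\in I_j(c)$ for all $v$.
\end{lemma}

\begin{proof}
View these patterns as vectors of $\QQ^D$. Their differences span a space of dimension less than $\#D$. Let $f$ be a nonzero integer vector orthogonal to this space. Then $fc$ is constant outside the positions of the remaining patterns, and these positions form a set of order at most $j$.
\end{proof}

\begin{lemma}\label{lem:binom}
If $0\ne f\in I_j(c)$, then $I_j(c)$ contains a product $\Delta_{v_1}\cdots\Delta_{v_m}$, $m\geq 0$, in which each $v_i$ is a nonzero multiple of a difference of two exponents of $f$. If $j\in\{-1,0\}$, the $v_i$ can be taken pairwise non-parallel.
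\end{lemma}

\begin{proof}
Write $f=\sum_{u\in U}a_uX^u$ with all $a_u\ne0$. Let $s=\max|c|\cdot\sum|a_u|$, and let $p>s$ be prime. Since $f(X^p)\equiv f^p\pmod p$, the function $f(X^p)c$ is divisible by $p$ outside a set of order at most $j$. It is bounded by $s$, so it vanishes there. Thus $f(X^p)\in I_j(c)$. This polynomial has the same coefficients as $f$, so the argument can be iterated. With $r=s!$, we obtain $f(X^{1+tr})\in I_j(c)$ for all $t\ge0$.

Fix $u_0\in U$ and expand $\prod_{u\in U\setminus\{u_0\}}(T-X^{ru})=\sum_tq_t(X)T^t$. Then $I_j(c)$ contains
$$\sum_tq_t(X)f(X^{1+tr})=\sum_{u\in U}a_uX^u\sum_tq_t(X)(X^{ru})^t=a_{u_0}X^{u_0}\prod_{u\ne u_0}(X^{ru_0}-X^{ru}).$$
Cancelling $a_{u_0}$ and a monomial gives the first claim. For the second, note that $\Delta_v$ divides $\Delta_{kv}$. So we may replace parallel vectors by a common multiple, and then remove repeated factors by Lemma~\ref{lem:elem}(1).
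\end{proof}

\subsection{Undoing a difference}
The next lemma is an integer-valued counterpart of Muchnik's lemma that a set can be recovered from its borders and finitely many sections \cite[Lemma~1.2]{Mu}.

\begin{lemma}\label{lem:int}
Let $c$ be a configuration and $v\ne0$. If $\Delta_vc$ is definable, then $c=q+h$, where $q$ is a definable configuration and $h$ has a period that is a multiple of $v$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:qe} to $g=\Delta_vc$. Take an integer $m>2\max|c|$ and put $w=mJv$. The configuration
$$\Delta_wc(x)=\sum_{s=0}^{mJ-1}g(x+sv)$$
is definable. Suppose that each inequality $\ell_i\ge0$ has a constant truth value on the $mJ$ points of this sum. Then the summand is $J$-periodic in $s$, so $m$ divides the sum. As $|\Delta_wc|<m$, the sum is zero. Along $x+\ZZ v$, each of the $t$ inequalities changes its truth value at most once. Hence $\Delta_wc$ is nonzero at no more than $t$ points of each line $x+\ZZ w$.

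Choose $i$ with $w_i\ne0$. Let $\pi(x)$ be the point of $x+\ZZ w$ whose $i$th coordinate lies in $[0,|w_i|-1]$. The map $\pi$ is definable, and $h=c\circ\pi$ has period $w$. Up to sign, $c(x)-h(x)$ is the sum of $\Delta_wc$ over the half-open segment of $x+\ZZ w$ between $\pi(x)$ and $x$. This sum has at most $t$ nonzero terms. A first order formula can list their positions and values and state that there are no others. So $q=c-h$ is definable.
\end{proof}

\begin{prop}\label{prop:peel}
Let $\mathcal C$ be a $\ZZ[X^{\pm1}]$-module of configurations that contains all definable configurations, and whose periodic members are all definable. If $c\in\mathcal C$ and $I_0(c)\ne0$, then $c$ is definable.
\end{prop}

\begin{proof}
Suppose that $g\in\mathcal C$ and that $\Delta_vg$ is definable, with $v\ne0$. Write $g=q+h$ by Lemma~\ref{lem:int}. Then $h$ is a periodic member of $\mathcal C$. So $h$ is definable, and hence so is $g$.

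By Lemma~\ref{lem:binom}, some $\Delta_{v_1}\cdots\Delta_{v_m}c$ has finite support and is therefore definable. Remove the factors one at a time.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}
A definable configuration has definable sections. By Proposition~\ref{prop:upper}, it satisfies $R_c(n)\le n^d$ for large $n$.

Conversely, let $\mathcal C$ be the module of configurations whose sections are all definable. A configuration with a period $w$, where $w_i\neq0$, is definable from its sections $x_i=0,\dots,|w_i|-1$. So the periodic members of $\mathcal C$ are definable. If $R_c(D)\le\#D$, then $I_0(c)\ne0$ by Lemma~\ref{lem:lin}, and Proposition~\ref{prop:peel} applies.\qed

\subsection{Proof of Theorem~\ref{th:main}}
Proposition~\ref{prop:upper} gives (1)$\Rightarrow$(5). The inequality $\Phi_c(n)\le\sum_kn^{k-d}R^k_c(n)$ gives (5)$\Rightarrow$(3), and (3)$\Rightarrow$(2) is clear.

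If (4) fails for some $k$, then for every $n$ there are at least $n^{d-k+1}+1$ blocks of order at least $k$. One of them has order $d$, so
$$\Phi_c(n)\ge1+n^{d-k+1}n^{k-d}=n+1.$$
This proves (2)$\Rightarrow$(4).

It remains to prove (4)$\Rightarrow$(1). Call $c$ \emph{tame} if, for every nonempty $S\subseteq\{1,\dots,d\}$, the ideal $I_{d-\#S}(c)$ contains a nonzero polynomial in the variables $X_i$, $i\in S$.

Condition (4) implies that $c$ is tame. Indeed, given $S$, let $k=d-\#S+1$ and take $n$ with $R_c^k(n)\le n^{\#S}$. Apply Lemma~\ref{lem:lin} with $j=k-1$ to the face $D$ of $[0,n-1]^d$ spanned by the directions in $S$, and take $v=e_i$ with $i\in S$. In particular, definable configurations are tame.

Tame configurations form a module. Indeed, if $f\in I_j(c)$ and $f'\in I_j(c')$, then $ff'\in I_j(gc+g'c')$ for all polynomials $g,g'$.

We now show by induction on $d$ that tame configurations are definable. Taking $S=\{1,\dots,d\}$ gives $I_0(c)\ne0$. By Proposition~\ref{prop:peel}, it therefore suffices to treat a tame configuration $h$ with a period $w$. For $d=1$, such an $h$ is definable.

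Let $d\ge2$, and assume without loss of generality that $w_d\ne0$. Fix $t\in\ZZ$ and a nonempty $S\subseteq\{1,\dots,d-1\}$. Take a nonzero $f\in I_{d-\#S}(h)$ in the variables indexed by $S$. The support $E$ of $fh$ is invariant under $w$. Its section $E_t$ at $x_d=t$ is the support of $fh(\cdot,t)$. The points
$$(y,t)+sw,\qquad y\in E_t\cap[-N,N]^{d-1},\quad0\le s<N,$$
are distinct points of $E$ of norm $O(N)$. Hence
$$N\cdot\#(E_t\cap[-N,N]^{d-1})=O(N^{d-\#S}),$$
and $E_t$ has order at most $(d-1)-\#S$. Thus every section $h(\cdot,t)$ is tame in dimension $d-1$, and is definable by induction. Since $h$ has period $w$, it is definable.\qed

\section{Sets of quadratic complexity}\label{sec:quad}

\subsection{The planar statement}\label{sub:nivat}
We use the following published result.

\begin{theo}[Szabados {\cite[Theorem~1]{Sz}}]\label{th:sz}
Let $c$ be a configuration on $\ZZ^2$ with $p_c(D)\le\#D$ for some rectangle $D$. If $c$ is a sum of two periodic configurations, then $c$ is periodic.
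\end{theo}

The next proposition is Nivat's conjecture. The descent on rectangles in its proof is not our idea. We recall it from an unrefereed proof circulated online in 2026, for which we cannot supply a verified reference; the conjecture is still listed as open in \cite{CG}. We claim no credit for the proposition, and we prove it in full so that nothing here depends on that source.

\begin{prop}\label{prop:nivat}
A configuration $c$ on $\ZZ^2$ with $p_c(D)\le\#D$ for some rectangle $D$ is periodic.
\end{prop}

\begin{proof}
Take a counterexample with $\#D$ minimal. By Lemmas~\ref{lem:lin} and~\ref{lem:binom}, $c$ is annihilated by a product $\Delta_{v_1}\cdots\Delta_{v_m}$ with the $v_i$ pairwise non-parallel.

\emph{Step 1: a pair that agrees on a half-plane} (compare \cite{BL}). The translates of $c$ are distinct, so for each $N$ two of them agree on the Euclidean disc of radius $N$ about $0$. Let $z_N$ be a point of least Euclidean norm $|z_N|$ at which they differ, and shift both so that $z_N$ moves to $0$. Along a subsequence, $z_N/|z_N|$ tends to a unit vector $u$, and the two configurations tend to limits $c',c''$. All patterns of $c'$ and $c''$ occur in $c$. The difference $e=c'-c''$ is nonzero at $0$ and vanishes on $\{y\mid\langle y,u\rangle<0\}$.

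Consider the functions that vanish on some half-plane $\langle y,u\rangle<a$. If $\langle v_i,u\rangle\ne0$, then $\Delta_{v_i}$ maps this class injectively into itself. Since $\Delta_{v_1}\cdots\Delta_{v_m}e=0$, one of the $v_i$, say $v_1$, is orthogonal to $u$, and $\Delta_{v_1}e=0$.

\emph{Step 2: the annihilator of $e$.} Choose a basis $(v,v')$ of $\ZZ^2$ with $v_1=qv$, $q\ge1$, and $\langle v',u\rangle>0$. Put $T=X^v$ and $Y=X^{v'}$, and write
$$e(av+bv')=\sum_{\zeta^q=1}\zeta^ae_\zeta(b).$$
Each $e_\zeta$ vanishes for $b<0$. The set $Z=\{\zeta\mid e_\zeta\ne0\}$ is nonempty and Galois invariant, so $\phi=\prod_{\zeta\in Z}(T-\zeta)$ lies in $\ZZ[T]$. A nonzero Laurent polynomial in $Y$ cannot annihilate a nonzero sequence that vanishes on a half-line. Hence $f(T,Y)e=0$ if and only if $f(\zeta,Y)=0$ for all $\zeta\in Z$, that is, if and only if $\phi$ divides $f$.

\emph{Step 3: descent.} Let $D'=D\cap(D-(\deg\phi)v)$, a smaller rectangle, possibly empty. By convexity, $\phi g$ is supported in $D$ exactly when $g$ is supported in $D'$. So the rational annihilators of $e$ supported in $D$ form a space of dimension $\#D'$. This space is the orthogonal complement of the span $W\subseteq\QQ^D$ of the $D$-patterns of $e$. Thus $\dim W=\#D-\#D'$.

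Applying $\phi$ maps the $D$-patterns of $c$ onto the $D'$-patterns of $\phi c$. Since $\phi c'=\phi c''$, each $D$-pattern of $e$ is a difference of two elements of one fibre of this map. The differences within a fibre of size $s$ span at most $s-1$ dimensions. Therefore
$$\#D-\#D'=\dim W\le p_c(D)-p_{\phi c}(D'),$$
and so $p_{\phi c}(D')\le\#D'$. In particular $D'$ is nonempty, as the empty window has one pattern. By minimality, $\phi c$ has a period $w$. Since $\phi$ divides $\Delta_{v_1}$, we get $\Delta_{v_1}\Delta_wc=0$.

If $w$ is parallel to $v_1$, then $c$ is periodic by Lemma~\ref{lem:elem}(2). Otherwise, let $a$ range over representatives of $\ZZ^2/(\ZZ v_1+\ZZ w)$. The identity
$$c(a+sv_1+tw)=c(a+sv_1)+\bigl(c(a+tw)-c(a)\bigr)$$
writes $c$ as a sum of two periodic configurations, and Theorem~\ref{th:sz} applies. In both cases we reach a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:quad} for $d=2$}
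Let $c$ be the indicator function of $M$. By Lemmas~\ref{lem:lin} and~\ref{lem:binom}, some $\Delta_{v_1}\cdots\Delta_{v_m}c$ has finite support, with the $v_i$ pairwise non-parallel. We may assume $m\ge1$. Put $F_i=\prod_{j\ne i}\Delta_{v_j}$ and $g_i=F_ic$.

\begin{lemma}\label{lem:one}
At most one of the $g_i$ is not definable.
\end{lemma}

\begin{proof}
Suppose that neither $g_1$ nor $g_2$ is definable. Let $A$ be a set of representatives of $\ZZ^2/(\ZZ v_1+\ZZ v_2)$, and consider the word $\xi(t)=(g_1(a+tv_2))_{a\in A}$. Since $\Delta_{v_1}g_1$ has finite support, for large $|t|$ we have
$$g_1(a+sv_1+tv_2)=\xi(t)_a\quad\text{for all }s\text{ and }a.$$
On each of the finitely many other lines $a+tv_2+\ZZ v_1$, the function $g_1$ is eventually constant in both directions. As $g_1$ is not definable, $\xi$ fails to be ultimately periodic at one end, say as $t\to+\infty$; the other case is symmetric.

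For each $n$, some factor of length $n$ then has two right extensions that both recur at this end. Otherwise each letter far enough out would be determined by the preceding $n$ letters. By compactness, the shifts of $\xi$ have two limit points at $+\infty$ that agree on the negative integers and differ at $0$. They cannot both be periodic. So there are $t_N$ with $|t_N|\to\infty$ such that $\xi(\cdot+t_N)$ tends to a non-periodic word. Exchanging the indices $1$ and $2$ gives a similar sequence $s_N$ for $g_2$.

Let $c^*$ be a limit point of $c(\cdot+s_Nv_1+t_Nv_2)$. Its patterns are recurrent in $c$, so it has a period $w$ by Proposition~\ref{prop:nivat}. By construction, $F_1c^*$ has period $v_1$ and has no period parallel to $v_2$. Hence all its periods, including $w$, are parallel to $v_1$. The same argument for $F_2c^*$ shows that $w$ is parallel to $v_2$, a contradiction.
\end{proof}

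\begin{lemma}\label{lem:two}
Let $g$ be a configuration on $\ZZ^2$, and let $v,v'$ be linearly independent. If $\Delta_vg$ and $\Delta_{v'}g$ are definable, then so is $g$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:int}, $g=q+h$, where $q$ is definable and $h$ has a period $w$ parallel to $v$. Then $\Delta_{v'}h$ is definable. So $h=q'+h'$, where $q'$ is definable and $h'$ has a period $w'$ parallel to $v'$. For $a$ in a set of representatives of $\ZZ^2/(\ZZ w+\ZZ w')$, we have
$$h(a+sw+tw')=q'(a+tw')+h'(a).$$
Thus $h$ is definable, and so is $g$.
\end{proof}

By Lemma~\ref{lem:one}, we may assume that $g_2,\dots,g_m$ are definable. Then $\bigl(\prod_{j\in S}\Delta_{v_j}\bigr)\Delta_{v_1}c$ is definable for every $S\subseteq\{2,\dots,m\}$ that omits at most one index. Lemma~\ref{lem:two} and descending induction on $\#S$ extend this to $S=\emptyset$. Lemma~\ref{lem:int} now gives $c=q+h$ with $q$ definable and $h$ periodic. Take for $Q$ and $P$ the sets where $q$ and $h$ are odd.\qed

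\subsection{Proof of Theorem~\ref{th:quad} for $d\ge3$}
Again let $c$ be the indicator function of $M$, and consider the group $\Lambda=\{v\mid\Delta_v\in I_0(c)\}$. We first show that $\Lambda$ contains a nonzero vector of every coordinate plane. By symmetry it suffices to treat $\ZZ e_1+\ZZ e_2$. For a configuration $g$ and $t\in\ZZ^{d-2}$, write $g_t=g(\cdot,t)$. Let $\Gamma=[0,n-1]^{d-2}$.

When $\|t\|$ is large, all blocks of size $n$ at positions $(y,t)$ are recurrent. The planar word $y\mapsto(c_{t+s}(y))_{s\in\Gamma}$ then has at most $n^2$ blocks of size $n$. By Proposition~\ref{prop:nivat}, it is periodic. Fix one such $t_0$ and a corresponding period $w\in\ZZ e_1+\ZZ e_2$, and put $g=\Delta_wc$. Then $g_t=0$ for $t\in t_0+\Gamma$, and $g_t$ is periodic whenever $\|t\|$ is large.

Let $i\in\{1,2\}$ and $3\le k\le d$. Apply Lemma~\ref{lem:lin} to the $n\times n$ square in the directions $e_i,e_k$, with $v=e_i$. This gives a nonzero
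$$f_{ik}(X_i,X_k)\in I_0(c)\subseteq I_0(g)$$
whose exponents in $X_k$ lie in $[0,n-1]$. Let $\phi_i(X_i)$ be the product, over all $k$, of the coefficients of the highest and the lowest power of $X_k$ in $f_{ik}$.

Fix $i$, and call $t$ \emph{good} if $\phi_i^sg_t$ has finite support for some $s$. All points of $t_0+\Gamma$ are good. Suppose that $n$ consecutive points on a line in direction $e_k$ are good. Since $f_{ik}g$ has finite support, the next point on either side is good as well. Extending one coordinate at a time, we find that every $t$ is good.

For large $\|t\|$, some $\phi_i^sg_t$ is both periodic and finitely supported, hence zero. Then $\phi_ig_t=0$ by Lemma~\ref{lem:elem}(3). Only finitely many $t$ remain, so a single power of $\phi_i$ belongs to $I_0(g)$. By Lemma~\ref{lem:binom}, there is an $N\ge1$ with $\Delta_{Ne_1},\Delta_{Ne_2}\in I_0(g)$. Hence $\Delta_{Nw}\in I_0(g)$, and so $\Delta_{Nw}^2\in I_0(c)$. Lemma~\ref{lem:elem}(1) gives $Nw\in\Lambda$, as required.

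It follows that $\Lambda$ has rank $r\ge d-1$, since otherwise two of the $e_i$ would be independent modulo $\QQ\Lambda$. Use a basis of $\Lambda$ to identify each of its cosets with the grid $\ZZ^r$. In total, only finitely many grid edges join points with different values of $c$. As $r\ge2$, the complement of a box in $\ZZ^r$ is connected. So $c$ is constant outside a finite set on each coset, and is constant on all but finitely many cosets. Thus $c=h+e$, where $h$ is the indicator function of a $\Lambda$-invariant set and $e$ has finite support.

Finally, suppose that $p_M(n)\le n^2$. By Lemma~\ref{lem:lin}, $fc=0$ for some $f\ne0$. Then $fe=-fh$ is periodic and finitely supported, hence zero. Since $\ZZ[X^{\pm1}]$ is a domain, $e=0$.\qed

\section{Local periodicity}\label{sec:lp}

\subsection{Proof of Theorem~\ref{th:lp} for $d=3$}
Suppose that $R_M(n)\le Cn^2$ for all $n$. Let $\Omega$ be the set of limit points of $M(\cdot+x)$ as $\|x\|\to\infty$. The patterns of its elements are the recurrent patterns of $M$, and $\Omega$ is invariant under translation. Write $B_r=[-r,r]^3$. Let $r\ge r_0$ be a power of two, where $r_0$ is a large power of two, and put $a=r/8$.

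For $\omega\in\Omega$, let $\Pi(\omega)$ be the set of $w\ne0$ such that $\|w\|\le a$ and $\omega(y\pm w)=\omega(y)$ for all $y\in B_{4r}$. Let $\mathcal L(\omega)$ be the set of $B_{5r}$-patterns of $\omega$ at the positions $z\in[0,a]^3$. If two distinct positions $z,z'$ carry the same pattern, then $z-z'\in\Pi(\omega)$. Since $C(10r+1)^2<a^3$, the set $\Pi(\omega)$ is nonempty. Let $w(\omega)$ be a shortest element of it. Call $\omega$ \emph{flat} if $\Pi(\omega)$ does not span $\QQ^3$.

\emph{Flat elements need few periods.} Let $\omega$ be flat and put $\lambda=\|w(\omega)\|$. The positions $z\in[0,a]^3$ that carry a given pattern lie in an affine plane and are $\lambda$-separated. Delete a coordinate in which the normal to this plane is largest in absolute value. The projected points are $\lambda/2$-separated, so there are at most $(2a/\lambda+1)^2\le9a^2/\lambda^2$ of them. Hence $\#\mathcal L(\omega)\ge a\lambda^2/9$.

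Choose a maximal family of flat elements $\omega_i$ whose sets $\mathcal L(\omega_i)$ are pairwise disjoint. Let $W_r$ be the set of the vectors $w(\omega_i)$. Then
$$\sum_{w\in W_r}\|w\|^2\le\frac{9C(10r+1)^2}{a}=O(r).$$
There are $O(r^{3/5})$ vectors of norm at most $r^{1/5}$, and the others satisfy $\|w\|\le r^{-1/5}\|w\|^2$. Therefore
$$\sum_{w\in W_r}\|w\|=O(r^{4/5}).$$
If $\omega$ is flat, then $\mathcal L(\omega)$ meets some $\mathcal L(\omega_i)$. So the restriction of $\omega$ to $B_{2r}$ occurs in $\omega_i$ within $B_{4r}$. Consequently $\omega$ is $w(\omega_i)$-periodic inside $B_{2r}$.

\emph{The other elements keep their periods.} Let $w_1,w_2,w_3\in\Pi(\omega)$ be independent. Suppose that $\omega$ is $u$-periodic inside $B_r$, with $\|u\|\le a$, and let $y,y+u\in B_{2r}$. Write $y=\sum t_iw_i$ with real $t_i$. As the real parameter $\theta$ runs from $0$ to $1$, the points $y-\sum\lfloor\theta t_i\rfloor w_i$ trace a path with steps $\pm w_i$, simultaneous steps being taken one at a time. The path stays within distance $3a$ of the segment from $y$ to $0$, and ends at some $y'\in B_{3a}$. Both the path and its translate by $u$ lie in $B_{4r}$. Hence
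$$\omega(y)=\omega(y')=\omega(y'+u)=\omega(y+u),$$
and $\omega$ is $u$-periodic inside $B_{2r}$.

Now let $V_{r_0}=B_{r_0/8}\setminus\{0\}$ and $V_{2r}=V_r\cup W_r$. By induction, the vectors of $V_r$ have norm at most $r/8$, and every $\omega\in\Omega$ is $v$-periodic inside $B_r$ for some $v\in V_r$. Summing over the scales gives $\sum_{v\in V_r}\|v\|=O(r^{4/5})$. For large $r$, Definition~\ref{def:lp} holds with $V=V_r$ and $K=r$.\qed

\subsection{Proof of Theorem~\ref{th:lp} for $d\ge4$}
We call $x_d$ the \emph{height} of $x$. For $q\ge3$, put $H_q=(q!)^d$ and $t_q=\lceil q^2/(18d)\rceil$. Define the \emph{clusters}
$$C_0=(2d\ZZ)^{d-1}\times\{0\},\qquad C_q=\bigcup_{i=1}^{d-1}\{x\mid q\text{ divides }x_i,\ x_d=H_q+(i-1)t_q\},$$
and let $M$ be their union. The heights of $C_q$ lie in $[H_q,2H_q]$, and $C_q$ is at distance at least $H_q/2\ge q^2$ from every other cluster. Every bounded range of heights is periodic in the first $d-1$ directions, so every block is recurrent.

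\emph{Complexity.} Call \emph{layers} the horizontal hyperplanes that meet $M$. We count the nonzero blocks of size $n$ according to the layers that their cube meets.
\begin{itemize}
\item One layer. The indicator words of the sets $q\ZZ$ have altogether at most $n+1+\sum_{q<n}q$ factors of length $n$. There are $n$ relative heights, and $C_0$ contributes $O(n)$ blocks. This gives $O(n^3)$ blocks.
\item Several layers, all from one cluster $C_q$. Then $t_q<n$, so $q=O(\sqrt n)$. For each $q$ there are $O(n)$ heights and $q^{d-1}$ horizontal residues. This gives $O(n^{1+d/2})$ blocks.
\item Layers from several clusters. Only $C_0$ and the $C_q$ with $H_q\le2n$ are involved. Let $q^*$ be the largest such $q$. There are $O(n)$ heights and at most $(2d\cdot q^*!)^{d-1}=O(n)$ horizontal residues. This gives $O(n^2)$ blocks.
\end{itemize}
Since $d\ge4$, we obtain $p_M(n)=O(n^{d-1})$.

\emph{Failure of local periodicity.} Suppose that $V$ and $K$ satisfy Definition~\ref{def:lp}. As all blocks are recurrent, the condition holds at every $x$. If $K\le2d$, then $M\cap\B(0,K)=\{0\}$, and no nonzero vector of norm less than $K$ is a period inside this ball. So $K>2d$.

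Put $Q=\lceil2\sqrt K\rceil\le3\sqrt K$, and let $Q/2<q\le Q$. Then $q\ge3$, $K<q^2$, and $(d-2)t_q<K/2+d<K$. So the ball $\B(x,K)$ with $x=H_qe_d$ meets all the layers of $C_q$ and no other cluster. Let $v\in V$ be a period inside it. Both $x+v$ and $x-v$ lie in $C_q$, which forces $v_d=0$. Translating the point $x+(i-1)t_qe_d\in M$ by $v$ shows that $q$ divides $v_i$ for each $i<d$. Thus $q$ divides $\|v\|$.

The divisors of an integer $m\ge1$ that lie in $(Q/2,Q]$ sum to at most $m$. Indeed, if the largest is $m/j$, then all of them have the form $m/j'$ with $j\le j'<2j$. Therefore
$$\sum_{v\in V}\|v\|\ge\sum_{Q/2<q\le Q}q\ge\frac{Q^2}{4}\ge K,$$
a contradiction.\qed

\section{Related works}\label{sec:rel}

\subsection{Definability and annihilators}
To our knowledge, Theorem~\ref{th:DR} was the best complexity criterion for definability. Its proof rests on local periods and on Muchnik's work \cite{Mu}. Kari and Szabados \cite{KS} later showed that $p_c(D)\le\#D$ yields an annihilating product of differences, and Herva and Kari \cite{HK} extended that method to Delone sets. Theorem~\ref{th:sharp} joins these two lines of work. The additional idea in Theorem~\ref{th:main} is to use all the ideals $I_j(c)$ at once. This gives a condition that is stable under differences and that passes from a periodic configuration to its transversal sections.

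\subsection{Nivat's conjecture}
Earlier partial results include the bound $\#D/2$ of Cyr and Kra \cite{CK}, the asymptotic form in \cite{KS}, and Theorem~\ref{th:sz}. The origin of the proof of Proposition~\ref{prop:nivat} was discussed in Section~\ref{sub:nivat}. Our contribution in Section~\ref{sec:quad} is the passage to recurrent complexity and to dimensions $d\ge3$.

\subsection{The Period Conjecture}
Lagarias and Pleasants \cite{LP} conjectured that a Delone set in $\mathbb R^d$ has $j$ independent periods if its patch complexity is eventually below a suitable multiple of $t^{d-j+1}$. They proved the case $j=d$. Theorem~\ref{th:quad}(2) gives the case $j=d-1$ for subsets of $\ZZ^d$, with complexity measured by blocks, at a single scale and with the best constant. We do not treat general Delone sets.

The analogue of Nivat's conjecture with the bound $n^d$ is false for $d\ge3$, by an example of Sander and Tijdeman \cite{ST}. Cassaigne also disproved a related asymptotic conjecture of Lagarias and Pleasants (see \cite{HK}). Our construction for $d\ge4$ borrows from such examples the idea of stacking distant layers that are periodic in different directions.

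\end{document}
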